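\documentclass[aps]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\G}{{\cal G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Unconstrained first-order formalism for several scalar fields in cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the general solution of the first-order formalism for any number of scalar fields, with standard or tachyonic dynamics, in closed, flat or open universes containing barotropic fluids. No differential constraint remains on the generating functions. We prove that the usual gradient ansatz describes only single-field motion when curvature or a fluid is present. We also prove that, on any compact time interval, $n$ canonical fields with one potential reproduce every analytic $(n-1)$-parameter family of expansion histories with positive scalar kinetic energy, and that this number of parameters is optimal. Exact examples with turning trajectories are given.
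\end{abstract}

\maketitle

\bigskip
{\bf 1. Introduction}
\\

The accelerated expansion of the Universe \cite{sn} is often attributed to scalar fields, and the theories that supply such fields rarely supply just one. The fields must also evolve together with matter, radiation and possibly spatial curvature. The resulting Friedmann-Robertson-Walker (FRW) equations are hard to solve, so methods that reduce them to first order are valuable.

In flat space with no fluid, the reduction goes back to Salopek and Bond \cite{sb}. Any function $W$ of the fields gives a solvable model, with $H=W$, $\dot\phi=-\nabla W$ and $V=\frac32W^2-\frac12|\nabla W|^2$. General kinetic terms were treated in \cite{guv}, and non-gradient flows in \cite{nps}. To include curvature, Bazeia, Losano and Rodrigues \cite{blr}, building on \cite{bglm}, wrote
\be\label{old}
H=W+\alpha kZ,\qquad \dot\phi=-W_\phi+\beta kZ_\phi
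\ee
for one field, with a similar ansatz for the tachyon. The functions $W$ and $Z$ are then tied by a nonlinear differential constraint. Other single-field formulations with curvature \cite{st,gknw} also contain coupled differential conditions, and dust was added in \cite{dust}.

The extension to several fields and to fluids was proposed at the end of \cite{blr}. Zhong, Fu and Liu \cite{zfl} wrote (\ref{old}), with $\beta=0$, for $n$ fields, but left the case $n\geq2$, $k\neq0$ open. Hamilton-Jacobi theory does cover this case, by treating the scale factor as one more independent variable, but it requires the solution of a nonlinear partial differential equation. A related line of work reconstructs a potential from one prescribed expansion history, using one field \cite{em,km} or several \cite{eno}.

Here we settle the multi-field problem. We find all first-order systems in terms of free data (Theorem 1), and show that the ansatz (\ref{old}) gives nothing beyond one field (Theorem 2). We then realize the free data with canonical fields. This extends reconstruction from one history to whole families, with the optimal number of fields (Theorem 3). Finally, we describe the systems defined on an entire compact field space (Theorem 4).

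Some of the tools are borrowed. The invariance of the canonical two-form on a family of solutions is classical \cite{koz}. Tao \cite{tao} used one-forms and the Nash embedding theorem to realize flows in potential wells of high dimension, without gravity, and our use of embeddings follows his idea.

\bigskip
{\bf 2. Standard dynamics}
\\

We set $4\pi G=1$ and consider the action
\be
S=\int d^4x\sqrt{-g}\left(-\frac14R+{\cal L}+{\cal L}_f\right),\qquad
{\cal L}=\frac12\G_{AB}\,\partial_\mu\phi^A\partial^\mu\phi^B-V(\phi).
\ee
Here $\G$ is a Riemannian metric on an $n$-dimensional field space. The fields are called canonical if $\G$ is the Euclidean metric of $\R^n$. Space-time is FRW, with scale factor $a$, Hubble parameter $H=\dot a/a$ and $k=1,0$ or $-1$.

The fluids are separately conserved, so their total density is a given function $\rho_f(a)$, with $\rho_f+p_f=-a\rho_f'/3$. This covers dust, radiation, stiff matter and the Chaplygin gas. Define
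\be
Q(a)=\frac{3k}{2a^2}-\rho_f,\qquad F(a)=-\frac{a^4}{3}Q'(a)=ka-a^3(\rho_f+p_f).
\ee
The scalar energy density and pressure are $\rho=\frac12|\dot\phi|^2+V$ and $p=\frac12|\dot\phi|^2-V$. The equations of motion are
\begin{subequations}\label{eom}
\begin{align}
\rho&=\tfrac32H^2+Q(a),\label{fr}\\
\dot H+\rho+p&=F(a)/a^3,\label{ray}\\
D_t\dot\phi+3H\dot\phi+\nabla V&=0.\label{kg}
\end{align}
\end{subequations}

A {\it first-order system} consists of a smooth vector field $v$ and a smooth function $a>0$, on a domain of field space, such that every solution of $\dot\phi=v(\phi)$ solves (\ref{eom}) with scale factor $a(\phi(t))$. Thus $H=v(a)/a$. This definition includes (\ref{old}). Indeed, if $\dot\phi$ and $H$ are functions of the fields, then so is $Q(a)$ by (\ref{fr}), and this fixes $a$ on any range where $F\neq0$.

Introduce the momentum one-form $\pi=\G(v,\cdot)$, which obeys $\pi(v)=\rho+p$. Let $\iota_v$ denote contraction with $v$. Since $\nabla_v\pi=\iota_vd\pi+\frac12d|v|^2$, Eq.~(\ref{kg}) becomes
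\be\label{master}
\iota_vd\pi+3H\pi+d\rho=0.
\ee
For flat space this form of the equation appears in \cite{nps}. We now define
\be\label{lam}
\lambda=a^3(\pi+dH).
\ee
It differs from the canonical one-form $a^3\pi-3a^2H\,da$ by an exact term. From $d\lambda=3(da/a)\wedge\lambda+a^3d\pi$ we get
\be
\iota_vd\lambda=a^3\left(\iota_vd\pi+3H\pi+3H\,dH\right)-3\lambda(v)\,\frac{da}{a}.
\ee
Let the potential be defined by (\ref{fr}). Then $d\rho=3H\,dH-3F\,da/a^4$, so
\be
\iota_vd\lambda=a^3\left(\iota_vd\pi+3H\pi+d\rho\right)-3\big[\lambda(v)-F\big]\frac{da}{a}.
\ee
Equation (\ref{ray}) says precisely that $\lambda(v)=F$. Hence the pair (\ref{ray}), (\ref{kg}) is equivalent to
\be\label{reeb}
\lambda(v)=F(a),\qquad \iota_vd\lambda=0.
\ee

These equations can be solved in general. Near any point where $v\neq0$, choose coordinates $(t,s^1,\dots,s^{n-1})$ with $v=\partial_t$, and put
\be
\tau(t,s)=\int_{t_0}^tF\big(a(t',s)\big)\,dt'.
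\ee
The form $c=\lambda-d\tau$ must satisfy $c(v)=0$ and $\iota_vdc=0$. This means that it has no $dt$ component and that its coefficients do not depend on $t$. We have proved the following.

\medskip
\noindent{\bf Theorem 1.} {\it Choose any one-form $c=c_j(s)\,ds^j$, any positive definite matrix $\gamma_{ij}(t,s)$, and any function $a(t,s)>0$ such that
\be\label{K}
K\equiv F(a)/a^3-\dot H>0.
\ee
Then $v=\partial_t$ and $a$ form a first-order system for the model
\be\label{gen}
\pi=\frac{d\tau+c}{a^3}-dH,\qquad
\G=\frac{\pi\otimes\pi}{K}+\gamma_{ij}\,ds^ids^j,\qquad
V=\frac32H^2+Q-\frac K2.
\ee
Every first-order system has this form near each point where $v\neq0$.}
\medskip

The expression for $\G$ is just the most general metric with $\G(v,\cdot)=\pi$. Since $K=|\dot\phi|^2$, condition (\ref{K}) only asks for positive kinetic energy.

Where $F\neq0$, Eq.~(\ref{reeb}) forces $v\neq0$, and we may use $\tau$ as a coordinate instead of $t$. The free function is then $a(\tau,s)$, the flow is $v=F(a)\partial_\tau$, and (\ref{gen}) involves no integration at all. For $F=0$, the choice $\lambda=0$ gives back the flat formalism. For one field and no fluid, comparison with (\ref{old}) shows that the constraint of \cite{blr} is solved by $(\alpha+\beta)\dot Z=1/a^2$.

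Consider next the direct extension of (\ref{old}) to $n$ fields, in which $\pi=-d(W-\beta kZ)$ is closed.

\medskip
\noindent{\bf Theorem 2.} {\it Suppose that a first-order system has $d\pi=0$ and $F(a)\neq0$. Then locally there is a function $\chi$, with $|\nabla\chi|=1$, such that $v=|v|\nabla\chi$ and $a$, $H$, $|v|$ and $V$ depend only on $\chi$. The trajectories are therefore geodesics, and locally all carry the same expansion history. If the fields are canonical and the system is defined on all of $\R^n$, then $V$ depends on a single linear combination of the fields.}
\medskip

To prove this, write locally $\pi=-d\Sigma$, and recall that $\pi\neq0$. Equation (\ref{master}) reduces to $3H\pi=-d\rho$, and its exterior derivative is $dH\wedge\pi=0$. So $\rho$ and $H$ are functions of $\Sigma$. By (\ref{fr}) and $Q'\neq0$, so is $a$. Then $\lambda=a^3(1-H_\Sigma)\pi$, and (\ref{reeb}) gives
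\be
a^3(1-H_\Sigma)\,K=F(a)\neq0.
\ee
Thus $K$ and $V=\rho-K/2$ are functions of $\Sigma$ too. The unit one-form $\pi/\sqrt K$ is therefore closed, and equals $d\chi$ for some $\chi$. The gradient lines of a function with unit gradient are geodesics.

On $\R^n$ the function $\chi$ is global, and its gradient lines are entire straight lines. Differentiating $|\nabla\chi|^2=1$ twice shows that the Hessian $A$ obeys $dA/d\chi=-A^2$ along them. A nonzero eigenvalue would diverge at a finite distance, so $A=0$ and $\chi$ is linear. This completes the proof.

Conversely, any single-field system composed with such a $\chi$ solves (\ref{eom}). Theorem 2 thus classifies the case left open in \cite{zfl}. The scalar constraint found there enforces only the component of (\ref{kg}) along $v$, and the transverse components cause the rigidity.

In Theorem 1 the metric $\G$ is part of the output. We now show that the same freedom is available with canonical fields. Let $I=[t_0,t_1]$, and let $B$ be a closed ball in $\R^m$ with $m\geq1$. Let $a(t,s)>0$ be a family of expansion histories that obeys (\ref{K}) near $I\times B$, and let $c$ be any one-form near $B$. We say that a model {\it realizes} the family if it has solutions $\phi=u(t,s)$, smooth in $(t,s)$, with scale factors $a(t,s)$.

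\medskip
\noindent{\bf Theorem 3.} {\it Fix $k$ and the fluids.

(i) If $a$, $c$ and $\rho_f$ are analytic, the family is realized on $I\times B$ by $m+1$ canonical fields with one smooth potential. The map $u$ is an embedding, and its image carries a first-order system with the momentum $\pi$ of (\ref{gen}).

(ii) If the data are only smooth, the same holds with $m+2$ canonical fields, the image being a hypersurface.

(iii) For all large $d$, almost no polynomial family of degree $d$ can be realized with $m$ or fewer fields, whatever the smooth potential and field-space metric.}
\medskip

For (i) and (ii), it is enough to solve the following problem. Given a one-form $\eta=\eta_0dt+\eta_jds^j$ with $\eta_0>0$, find an embedding $u$ of $I\times B$ in Euclidean space such that
\be\label{emb}
\dot u\cdot\dot u=\eta_0,\qquad \dot u\cdot\partial_ju=\eta_j .
\ee
Indeed, for $\eta=\pi$ the induced metric satisfies $\G(v,\cdot)=\pi$. Theorem 1 then gives $V$ on the image and shows that the tangential equations of motion hold. In case (ii) there is one more equation, along the unit normal $\nu$. We satisfy it by extending $V$ off the hypersurface with $\nu\cdot\nabla V=-\nu\cdot\ddot u$. Working on a slightly larger set than $I\times B$ and cutting off gives a smooth potential on the whole Euclidean space.

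We first solve (\ref{emb}) for analytic $\eta$. Put
\be
u=(z,\;s/\eps+w),\qquad U=(z,w)\in\R\times\R^m,\qquad P_j=\eps\,\partial_jU,
\ee
where $\eps>0$ is a small constant. The equations become
\be
|\dot U|^2=\eta_0,\qquad \dot w^j+\dot U\cdot P_j=\eps\eta_j .
\ee
At $\eps=0$, $P=0$ they have the solution $\dot U=(\sqrt{\eta_0},0)$, and their Jacobian with respect to $\dot U$ is invertible there. The implicit function theorem puts them in the form
\be\label{ck}
\dot U=\Phi(t,s,\eps,\eps\,\partial_sU).
\ee
By compactness there are constants $b$ and $M$ with the following property. For all $(t,s_0)\in I\times B$, the components of $\Phi$ are holomorphic in $(s,\eps,P)$, and bounded by $M$, on the polydisc of radius $b$ about $(s_0,0,0)$.

We look for a series $U=\sum_{l\geq0}\eps^lU_l(t,s)$ with $U(t_0,s)=0$. Equation (\ref{ck}) expresses $\dot U_l$ through $U_0,\dots,U_{l-1}$, so each term follows by one quadrature.

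The series has to converge on the whole of $I$, and we show this with majorants. Let $\sigma$ be the sum of the components of $s-s_0$, and let $\bar P$ be the sum of the $N=m(m+1)$ entries of $P$. By Cauchy's estimates, the Taylor series of each component of $\Phi$ is majorized, for every $t$, by
\be
\Psi(\sigma,\eps,\bar P)=\frac{M}{(1-\sigma/b)\,\big(1-(\eps+\bar P)/b\big)}.
\ee
By the Cauchy-Kovalevskaya theorem, the problem
\be
\partial_xY=\Psi(\sigma,\eps,N\partial_\sigma Y),\qquad Y|_{x=0}=0,
\ee
has a solution $Y(x,\sigma,\eps)$ holomorphic for $|x|,|\sigma|,|\eps|<\delta$, for some $\delta>0$. The function
\be
\hat U=\eps^{-1}\,Y\big(\eps(t-t_0),\sigma,\eps\big)
\ee
vanishes at $t_0$ and solves $\partial_t\hat U=\Psi(\sigma,\eps,N\eps\,\partial_\sigma\hat U)$.

Sums, products, $s$-derivatives and integration from $t_0$ to $t$ all preserve majorization. By induction on $l$, each component of $U_l$ is therefore majorized by the coefficient of $\eps^l$ in $\hat U$. If $\eps\max(1,t_1-t_0)<\delta/2$, the series converges uniformly for $t\in I$ and $s$ in a fixed complex neighborhood of $B$. For small $\eps$ its sum solves (\ref{ck}), and the equation shows that the sum is smooth in $t$.

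Finally, let $\ell=\int_{t_0}^t\sqrt{\eta_0}\,dt'$. As $\eps\to0$, the map $(z,s+\eps w)$ tends in $C^1$ to the embedding $(\ell,s)$. So it is an embedding for small $\eps$, and so is its linear rescaling $u$. This proves (i).

For smooth $\eta$ we use the Nash-Moser theorem in the following form (\cite{ham}, Part III, Theorem 1.1.3). A smooth tame map between tame Fr\'echet spaces is locally surjective if its derivative has a smooth tame family of right inverses.

Modify $\eta$ away from $B$ so that it is periodic in $s$, keeping $\eta_0>0$. We then work with smooth functions on the product of $I$ and a torus. Put
\be
u=(z,\;s/\eps+\eps y),\qquad U=(z,y)\in\R^2\times\R^m,\qquad \mu=\eps^2,
\ee
and write $\langle U,U'\rangle=z\cdot z'+\mu\,y\cdot y'$. Equations (\ref{emb}) become
\be
E_0\equiv\langle\dot U,\dot U\rangle=\eta_0,\qquad
E_j\equiv\dot y^j+\langle\dot U,\partial_jU\rangle=\eta_j .
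\ee
For $\mu=0$ they are solved by
\be\label{base}
z=L\big(\cos(\ell/L),\sin(\ell/L)\big),\qquad y^j=\int_{t_0}^t(\eta_j-\dot z\cdot\partial_jz)\,dt',
\ee
where we take $L>\max\ell$. Note that $\dot z$ and $\ddot z$ are linearly independent.

To invert the linearized equations we adapt a device of Nash \cite{nash}, and use only variations with $\langle\dot U,\delta U\rangle=0$. Differentiating this condition in $t$ and in $s^j$ gives
\be\label{lin}
\delta E_0=-2\langle\ddot U,\delta U\rangle,\qquad
\delta E_j=\dot\xi_j-2\langle\partial_j\dot U,\delta U\rangle,\qquad
\xi_j\equiv\delta y^j+\langle\partial_jU,\delta U\rangle .
\ee
The pointwise linear map $\delta U\mapsto\big(\langle\dot U,\delta U\rangle,\langle\ddot U,\delta U\rangle,\xi\big)$ is block triangular and invertible at (\ref{base}). It remains invertible for small $|\mu|$ and for $U$ close to (\ref{base}) in $C^2$. So $\delta U$ is an algebraic linear function of $\delta E_0$ and $\xi$.

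The second equation in (\ref{lin}) is then a linear ordinary differential equation in $t$ for $\xi$, which we solve with $\xi(t_0)=0$. For an equation $\dot\xi=A\xi+g$ with $\|A\|_0$ bounded, Gronwall's inequality and interpolation give the $C^r$ estimates
\be
\|\xi\|_r\leq C_r\big(\|g\|_r+\|A\|_r\|g\|_0\big).
\ee
Derivatives of $\xi$ with respect to $(A,g)$ solve equations of the same type. Our right inverse is composed of this solution operator and of differential operators, so it is smooth and tame. A variation of $\mu$ only adds a known term to $\delta E$.

The Nash-Moser theorem therefore applies to the map $(\mu,U)\mapsto(\mu,E)$. It gives a solution of $E=\eta$ for every small $\mu>0$, as close to (\ref{base}) as we wish. The map $(z,s+\mu y)$ is then $C^1$-close to the map $(z,s)$ of (\ref{base}), which embeds $I\times B$ because $\ell<L$. This proves (ii).

To prove (iii), suppose that $n\leq m$ fields realize a family. Use a chart of field space centered at $u(t_0,s_0)$. By (\ref{ray}) and (\ref{kg}), the Taylor polynomial of degree $d$ of $a$ at $(t_0,s_0)$ is a smooth function of the Taylor coefficients, up to degree $d$, of two kinds of data. These are $V$ and $\G$, which are functions of $n$ variables, and the initial values of $\phi,\dot\phi,a,H$, which are functions of $m$ variables.

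Altogether there are $O(d^m)$ such coefficients. A polynomial $a(t,s)$ of degree $d$ has $\binom{d+m+1}{m+1}$ coefficients, a number that grows like $d^{m+1}$. For large $d$ the realizable polynomials thus lie in the image of a smooth map from a space of lower dimension, and have measure zero. The conditions $a>0$ and $K>0$ are open, so this is also a null subset of the admissible polynomials. Theorem 3 is proved.

Equations (\ref{reeb}) also answer a global question. A vector field $\zeta$ admits a one-form $\lambda$ with $\lambda(\zeta)=1$ and $\iota_\zeta d\lambda=0$ exactly when it is geodesible, that is, when its orbits are unit-speed geodesics of some metric \cite{sul}.

\medskip
\noindent{\bf Theorem 4.} {\it Let the field space be compact and without boundary. If $F<0$, no first-order system is defined on all of it. If $k=1$ and there is no fluid, the global systems are exactly
\be
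v=a\,\zeta,\qquad H=\zeta(a),\qquad \G(v,\cdot)=a^{-3}\lambda-dH,
\ee
where $\zeta$ is geodesible, $\lambda$ is such a one-form, and $a>0$ is any function with $a^3\zeta(\zeta(a))<1$. The potential is given by (\ref{gen}).}
\medskip

For the first claim, (\ref{ray}) gives $v(H)<0$ everywhere, which is impossible at a maximum of $H$. For the second, we have $F=a$, so (\ref{reeb}) says that $\zeta=v/a$ and $\lambda$ are as stated. A metric with the required property exists exactly when $\pi(v)=a^{-2}-a\,\zeta(\zeta(a))$ is positive. A small multiple of any positive function $a$ meets this condition. So, up to a change of time, every geodesible flow occurs, and it describes eternal closed universes with bounded scale factor.

Let us give three examples. For the first, take two canonical fields in polar coordinates $(r,\theta)$, on a sector of the plane, and let $Q=\frac32h\kappa\,a^{-2/h}$. Curvature corresponds to $h=1$ and $\kappa=k$. Dust and radiation in flat space correspond to $h=2/3$ and $h=1/2$, with $\kappa<0$. For a constant $\omega\neq0$, consider
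\be
V=\frac{3h-1}{2}\,\omega^2\,r^{2/(3h-1)}e^{-2\theta/\omega},\qquad
T\equiv r^{(3h-2)/(3h-1)}e^{\theta/\omega}.
\ee
In the region $\kappa(\omega^2r^2-h)>0$ there is the first-order system
\be
\dot r=0,\qquad \dot\theta=\frac{\omega}{T},\qquad H=\frac hT,\qquad
\kappa\,a^{-2/h}=\frac{\omega^2r^2-h}{T^2}.
\ee
To check it, note that $\dot T=1$ and $V=(3h-1)\omega^2r^2/(2T^2)$. Equations (\ref{fr}) and (\ref{ray}) follow directly, and so do the two components of (\ref{kg}), namely $r\dot\theta^2=V_r$ and $r^2(\ddot\theta+3H\dot\theta)=-V_\theta$. The trajectories are circular arcs, so by Theorem 2 they cannot come from (\ref{old}). For $h=1$, the single potential $V=\omega^2re^{-2\theta/\omega}$ gives closed universes for $\omega^2r^2>1$ and open ones for $\omega^2r^2<1$.

For the second example, take dust, $k\leq0$, and dark energy with density $\rho_0a^{-3(1+w)}$, where $\rho_0>0$ and $-1<w<-1/3$. With a fixed initial value of $a$, the expanding histories are analytic in $(t,\rho_0,w)$, and $K=(1+w)\rho_0a^{-3(1+w)}>0$. By Theorem 3, one potential for three canonical fields reproduces all of them, for $(\rho_0,w)$ in any closed disc within this range. The time interval may be long enough to contain the passage from deceleration to acceleration.

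For the third, take $k=1$, no fluid, and the unit sphere $S^3\subset\R^4$ as field manifold. Let $\zeta$ be the Hopf field, with $\lambda=x_1dx_2-x_2dx_1+x_3dx_4-x_4dx_3$. Choose $a=a_0+a_1x_1$, with $0<a_1<a_0$ and $a_1a_0^3<1$. Theorem 4 applies, with
\be
H=-a_1x_2,\qquad V=\frac32a_1^2x_2^2+\frac1{a^2}-\frac12a_1x_1a .
\ee
Every solution of this system is periodic. Apart from one static orbit, they are all cyclic universes.

\bigskip
{\bf 3. Tachyonic dynamics}
\\

The identity behind the above results does not depend on the kinetic term. Take any ${\cal L}(X,\phi)$, with $X=\frac12|v|^2$ on the flow. Then
\be
\pi={\cal L}_X\,\G(v,\cdot),\qquad p={\cal L},\qquad \rho=\pi(v)-{\cal L},
\ee
and the scalar equation is $\nabla_v\pi+3H\pi=\partial_\phi{\cal L}$, with the last derivative taken at fixed $X$. We have
\be
\nabla_v\pi=\iota_vd\pi+d\big(\pi(v)\big)-{\cal L}_X\,dX,\qquad dp={\cal L}_X\,dX+\partial_\phi{\cal L}.
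\ee
So the scalar equation is again (\ref{master}), and the reduction to (\ref{reeb}) holds unchanged.

For tachyons,
\be
{\cal L}=-V\sqrt{1-\G_{AB}\,\partial_\mu\phi^A\partial^\mu\phi^B},\qquad V>0,
\ee
and we have $\rho=V/\sqrt{1-|v|^2}$ and $\pi=\rho\,\G(v,\cdot)$. Hence $K=\pi(v)=\rho|v|^2$. Keep $\pi$ as in (\ref{gen}), and let $\rho$ be given by (\ref{fr}). The general solution is now
\be\label{tach}
\G=\frac{\pi\otimes\pi}{\rho K}+\gamma_{ij}\,ds^ids^j,\qquad V=\sqrt{\rho(\rho-K)},\qquad 0<K<\rho .
\ee
This is the tachyonic form of Theorem 1. The inequalities only say that $0<|\dot\phi|^2<1$.

The proof of Theorem 2 shows as before that $a$, $H$, $\rho$ and $K$ are functions of $\Sigma$. By (\ref{tach}) so are $V$ and $|v|$, and the same conclusions follow with $d\chi=\pi/\sqrt{\rho K}$.

This also covers the $n$-field version of the tachyonic ansatz of \cite{blr}, in which $\rho=\frac32W^2$ and $\dot\phi=-2\nabla W/(3WH)$, with $H\neq0$. That ansatz states that $3H\pi=-d\rho$. Equation (\ref{master}) then gives $\iota_vd\pi=0$, while the exterior derivative of the ansatz gives $H\,d\pi=-dH\wedge\pi$. Contracting the latter with $v$ yields $K\,dH=\dot H\pi$. Hence $d\pi=0$, and for $F\neq0$ the motion is again that of one field.

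Theorem 3 holds for tachyons with Euclidean field metric, for families with $0<K<\rho$. We solve (\ref{emb}) with $\eta=\pi/\rho$ and take $V$ from (\ref{tach}). In the smooth case the normal equation is met by choosing
\be
\nu\cdot\nabla\ln V=-\frac{\nu\cdot\ddot u}{1-|\dot u|^2}.
\ee
Extending $\ln V$ keeps the potential positive. The count in part (iii) is unchanged.

Theorem 4 holds with $\rho\,\G(v,\cdot)=a^{-3}\lambda-dH$, the potential (\ref{tach}), and the extra condition $K<\rho$. A small multiple of any positive function $a$ meets this condition too, because $K/\rho$ then tends to $2/3$.

As an example, take two tachyons with Euclidean metric, no fluid, and $V=V_0e^{-2\theta}$ in polar coordinates. The first-order system is
\be
\dot r=\frac1{\sqrt3},\qquad \dot\theta=H=\frac1{\sqrt3\,r},\qquad \frac k{a^2}=\frac{2V}{\sqrt3}-H^2,
\ee
on the region where the last expression has the sign of $k$. Here $|v|^2=2/3$ and $\rho=\sqrt3\,V$. Along the flow $r=t/\sqrt3$ and $V\propto t^{-2}$, so $a\propto t$, and (\ref{fr}) and (\ref{ray}) hold. The scalar equation reduces to $3(\dot v+v/t)=-\nabla\ln V$, and both sides equal $2e_\theta/r$, where $e_\theta$ is the unit angular vector. The trajectories are logarithmic spirals.

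\bigskip
{\bf 4. Summary}
\\

The first-order formalism reduces to the two conditions (\ref{reeb}) on a single one-form, for any number of fields, any spatial curvature and any separately conserved barotropic fluids. Their general solution, (\ref{gen}) for standard dynamics and (\ref{tach}) for tachyons, replaces the differential constraints of \cite{blr} by inequalities. When $F\neq0$, genuinely multi-field motion requires $d\pi\neq0$, which explains why the superpotential ansatz does not produce it. Once that ansatz is dropped, $n$ canonical fields realize every admissible analytic family of histories with $n-1$ parameters, while generic families with $n$ parameters cannot be realized.

The closed formulas determine part of the field-space metric. For canonical fields the solution is given instead by a convergent series, on a compact time interval. We have not settled whether the extra field in Theorem 3(ii) is needed, nor when the construction extends to infinite times. The stability of these solutions under inhomogeneous perturbations also remains to be studied.

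\end{document}
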